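# Gustafson–Rakha series with arbitrarily many parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elliptic Gustafson–Rakha summation, conjectured by Spiridonov and proved by Rosengren, evaluates an $A_{n-1}$ series with four numerator parameters. We extend it to the series with $m+4$ numerator and $m$ denominator parameters, for every $m$. This series equals an explicit $2m$-fold sum, whatever the value of $n$, and the case $m=0$ is the known summation. We deduce this from a symmetric transformation that also contains the elliptic Kajihara transformation. As consequences we obtain three transformations between single series of different dimensions. The same method gives new closed-form summations on $A_4$ and $A_6$.

## 1. Introduction and results

### 1.1. Notation

Fix $0<|p|<1$, and fix $q\ne0$ with $q^k\notin p^{\mathbb Z}$ for all $k\geq1$. Put
$$\theta(u)=\prod_{j\ge0}(1-p^ju)(1-p^{j+1}/u),\qquad (u)_k=\theta(u)\theta(qu)\cdots\theta(q^{k-1}u).$$
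Several arguments denote a product, as in $(u,v)_k=(u)_k(v)_k$. We constantly use $\theta(pu)=\theta(1/u)=-\theta(u)/u$.

For a list $a=(a_1,\dots,a_r)$ of nonzero numbers, $\#a=r$ is its length, and the capital letter $A=a_1\cdots a_r$ is its product. We write $a^{-1}$ for the list of reciprocals, $aq^x$ for the list $(a_iq^{x_i})_i$, and $a\cup b$ for concatenation. A number is identified with a list of length one. Summation indices are nonnegative integers, $|x|=\sum x_i$, and $N\geq1$ is a fixed integer.

For $\#z=n$, let $\Delta(z)=\prod_{i<j}z_i\theta(z_j/z_i)$ and
$$K_x(z;a;w)=\frac{\Delta(zq^x)}{\Delta(z)}\prod_{i=1}^n\frac{\prod_j(z_ia_j)_{x_i}}{\prod_j(z_iw_j)_{x_i}\prod_{j=1}^n(qz_i/z_j)_{x_i}},$$
$$E_x(z)=\prod_{1\le i<j\le n}q^{x_ix_j}(z_iz_j)_{x_i+x_j}\prod_{i=1}^nz_i^{-x_i}.$$
The *Gustafson–Rakha series* with numerator parameters $a$ and denominator parameters $w$ is
$$G_N(z;a;w)=\sum_{|x|=N}T_x(z;a;w),\qquad T_x(z;a;w)=E_x(z)K_x(z;a;w).$$
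An entry common to $a$ and $w$ cancels. We call the series *balanced* if $\#a=\#w+4$ and $q^{N-1}AZ^2=W$.

We also need the usual terminating very-well-poised $C_n$ series, written as
$$\begin{aligned}V_x(z;c)=\sum_{0\le k_i\le x_i}&q^{|k|}\,\frac{\Delta(zq^k)}{\Delta(z)}\prod_{1\le i\le j\le n}\frac{\theta(z_iz_jq^{k_i+k_j-1})}{\theta(z_iz_j/q)}\\ &\times\prod_{i,j=1}^n\frac{(q^{-x_j}z_i/z_j,\ z_iz_j/q)_{k_i}}{(qz_i/z_j,\ q^{x_j}z_iz_j)_{k_i}}\ \prod_{i=1}^n\prod_j\frac{(z_i/c_j)_{k_i}}{(z_ic_j)_{k_i}}.\end{aligned}\tag{1.1}$$
For $n=0$ it equals $1$.

All identities are identities of meromorphic functions of the parameters, subject to the stated constraints. The series identities also hold for $p=0$, by continuity.

### 1.2. Previous results

The Gustafson–Rakha summation evaluates the balanced series with no denominator parameters. If $\#a=4$ and $q^{N-1}AZ^2=1$, then
$$G_N(z;a;\emptyset)=\begin{cases}\dfrac{(Za_1,Za_2,Za_3,Za_4)_N}{Z^N(q)_N},&n\text{ odd},\\[3mm] \dfrac{(Z,Za_1a_2,Za_1a_3,Za_1a_4)_N}{(Za_1)^N(q)_N},&n\text{ even}.\end{cases}\tag{GR}$$
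For $p=0$ this is due to Gustafson and Rakha [2]. The elliptic case was conjectured by Spiridonov [12] and is the main theorem of Rosengren [10], who also reports an independent proof by Ito and Noumi.

For one denominator parameter, [10, Theorem 4.1] transforms the balanced series into a different series of the same dimension. To my knowledge, these are the strongest results on $G_N$ for general $n$. See [11] for a survey of the field.

For the series without the factor $E_x$, arbitrarily many parameters are covered by the elliptic Kajihara transformation of Kajihara and Noumi [3] and Rosengren [8, Theorem 3.1]. If $\#z=n\ge1$, $\#w=m\ge1$, $\#a=n+m$ and $AZ=W$, then
$$\sum_{|x|=N}K_x(z;a;w)=\sum_{|y|=N}K_y(w;a^{-1};z).\tag{K}$$
For $n\le3$ the series $G_N$ can be rewritten as a series of this type. The results below are therefore mainly of interest for $n\ge4$.

### 1.3. New results

The first theorem applies to every balanced Gustafson–Rakha series with more than one term. The numerator parameters may be split into two lists $b$ and $c$ in any way that satisfies the parity condition.

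**Theorem 1.** *Let $\#z=n\ge2$, $\#w=m\ge0$ and $\#b+\#c=m+4$, with $n+\#c$ odd. Assume $q^{N-1}BCZ^2=W$, and put $w_0=q^{1-N}/(CZ)$. Then*
$$G_N(z;b\cup c;w)=\sum_{y_0+|y|=N}T_{(y_0,y)}(w_0\cup w;\ b^{-1}\cup c;\ w)\ V_y(w;\ z\cup c\cup w_0q^{y_0}),\tag{1.2}$$
*where $y=(y_1,\dots,y_m)$.*

The right-hand side is a $2m$-fold sum for every $n$. For $m=0$ it is a single term, and (1.2) becomes (GR), as we check in Section 4.

Theorem 1 is a special case of a transformation that is symmetric in $z$ and $w$.

**Theorem 2.** *Let $\#z=n\ge1$, $\#w=m\ge1$ and $\#b+\#c=n+m+4$, with $\#c\ge4$ even. Assume $BZ=W$ and $q^{N-1}C=1$. Then*
$$\sum_{|x|=N}T_x(z;b\cup c;z\cup w)\,V_x(z;c)=\sum_{|y|=N}T_y(w;b^{-1}\cup c;z\cup w)\,V_y(w;c).\tag{1.3}$$

Three specializations have a single series on each side. The first relates Gustafson–Rakha series on $A_{n+m-1}$ and $A_m$. Its case $m=0$ is again (GR).

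**Corollary 3.** *Let $\#z=n\ge1$, $\#w=m$, $n+m\ge2$ and $\#b+\#c=m+4$, with $n+\#b$ odd. Assume $q^{N-1}BCZ^2W=1$, and put $w_0=BZ$. Then*
$$G_N(z\cup w;\ b\cup c;\ w)=G_N(w_0\cup w;\ b^{-1}\cup c;\ w).$$

The second reduces an $A_{n-1}$ series to a one-variable very-well-poised series. It has one more free parameter than (GR), which is the case $c_1=w$.

**Corollary 4.** *Let $\#z=n\geq 1$ and $\#b+\#c=5$, with $n+\#c\ge4$ even. Assume $q^{N-1}CZ=1$, and put $w=BZ$. Then*
$$\begin{aligned}G_N(z;b\cup c;w)={}&\frac{\prod_j(w/b_j)_N\prod_j(wc_j)_N}{w^N(q,w^2)_N}\\&\times\sum_{k=0}^N\frac{\theta(w^2q^{2k-1})}{\theta(w^2/q)}\frac{(w^2/q,q^{-N})_k}{(q,w^2q^N)_k}\prod_{i=1}^n\frac{(w/z_i)_k}{(wz_i)_k}\prod_j\frac{(w/c_j)_k}{(wc_j)_k}\,q^k.\end{aligned}$$

The third relates the root systems $A_{n-1}$ and $C_m$, with $n$ and $m$ independent.

**Corollary 5.** *Let $\#z=n\geq1$, $\#w=m\ge1$ and $\#b+\#c=4$, with $n+\#c\ge4$ even. Let $r\in\mathbb Z_{\ge0}^m$ satisfy $|r|=N$. If $q^NBZ=q^{N-1}CZ=1$, then*
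$$G_N(z;\ b\cup c\cup wq^r;\ w)=(-1)^Nq^{-\binom{N+1}2}E_r(w)\prod_{i=1}^m\frac{\prod_j(w_i/b_j)_{r_i}\prod_j(w_ic_j)_{r_i}}{\prod_{j=1}^m(w_iw_j)_{r_i}}\ V_r(w;z\cup c).$$

Finally, some series with several factors of the type $\prod_{i<j}(z_iz_j)_{x_i+x_j}$ can be summed in closed form.

**Theorem 6.** *Let $\#z=n\ge3$ be odd, let $s\ge1$, and let $\#b=n+1-s(n-3)\ge0$. Let $\zeta_1,\dots,\zeta_s$ satisfy $\zeta_\nu^{(n-1)/2}=1$. Assume $q^{N-1}BZ^2=\zeta_1\cdots\zeta_s$, and put $w=q^{1-N}/Z$. Then*
$$\begin{aligned}\sum_{|x|=N}\frac{\Delta(zq^x)}{\Delta(z)}\prod_{i<j}\Big(q^{sx_ix_j}\prod_{\nu=1}^s(\zeta_\nu z_iz_j)_{x_i+x_j}\Big)\prod_{i=1}^n\frac{(wz_i)_{x_i}^{s-1}\prod_j(z_ib_j)_{x_i}}{z_i^{sx_i}\prod_{j=1}^n(qz_i/z_j)_{x_i}}&\\ =\Big(\frac{\zeta_1\cdots\zeta_s}{w^s}\Big)^N\,\frac{\prod_j(w/b_j)_N\prod_{i=1}^n(wz_i)_N^{s-1}}{(q)_N}&.\end{aligned}$$

The case $s=1$ is equivalent to (GR) for odd $n$, and the case $n=3$ is a case of (K). The new cases are:

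- $(n,s)=(5,2)$ and $(5,3)$, with $\zeta_\nu=\pm1$;
- $(n,s)=(7,2)$, with $\zeta_\nu$ cube roots of unity.

As far as I know, the results above are new even for $p=0$.

### 1.4. Method and credit

We polarize (K) into a linear identity for arbitrary symmetric theta functions of $N$ variables. We then apply that identity to one particular function $\Psi$. The proof uses (K), but it does not use (GR), so it also gives a new proof of (GR).

The function $\Psi$ is a many-parameter version of a four-parameter sum over signs that occurs in Rains's work on difference operators [6, §6]. Evaluation along unions of geometric progressions is the multiple principal specialization of [3]. It was used to produce $C_n$ series in [7, §7] and [4, §4], and Lemma 9 below is a computation of the same kind.

The $A_m\times C_m$ shape of (1.2) was suggested by the dualities of Berkooz [1] and Pouliot [5] for gauge theories with an antisymmetric tensor. Their deconfinement method has a counterpart for elliptic hypergeometric integrals [13]. No integrals are used here.

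## 2. Polarizing the Kajihara transformation

For $D\in\mathbb Z$ and $A\ne0$, let $\Theta_D(A)$ be the space of holomorphic functions on $\mathbb C^*$ with
$$f(pu)=A^{-1}(-u)^{-D}f(u).$$
We use the following classical fact (see, e.g., [9, §1.3]). For $D\ge1$ this space has dimension $D$, and each of its elements is a constant multiple of a product $\theta(a_1u)\cdots\theta(a_Du)$ with $a_1\cdots a_D=A$.

Let $S_D(A)$ be the space of symmetric holomorphic functions on $(\mathbb C^*)^N$ that lie in $\Theta_D(A)$ in each variable. For $F\in S_D(A)$, put
$$F^*(u_1,\dots,u_N)=F(1/u_1,\dots,1/u_N)\prod_{i=1}^N\frac{(-u_i)^D}{A}.$$
If $F\in S_D(A)$ and $F'\in S_{D'}(A')$, then $FF'\in S_{D+D'}(AA')$ and $(FF')^*=F^*F'^*$.

For a list $a$, the function
$$\Pi_a(u)=\prod_{i=1}^N\prod_j\theta(a_ju_i)$$
lies in $S_{\#a}(A)$ and satisfies $\Pi_a^*=\Pi_{a^{-1}}$.

For $|x|=N$, define the point
$$\langle z\rangle_x=(z_1,z_1q,\dots,z_1q^{x_1-1},\ \dots,\ z_n,z_nq,\dots,z_nq^{x_n-1})\in(\mathbb C^*)^N.$$
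Then
$$K_x(z;\emptyset;w)\,\Pi_a(\langle z\rangle_x)=K_x(z;a;w).\tag{2.1}$$

**Proposition 7.** *Let $\#z=n\ge1$ and $\#w=m\ge1$. For every $F\in S_{n+m}(W/Z)$,*
$$\sum_{|x|=N}K_x(z;\emptyset;w)\,F(\langle z\rangle_x)=\sum_{|y|=N}K_y(w;\emptyset;z)\,F^*(\langle w\rangle_y).\tag{2.2}$$

*Proof.* Put $\Theta=\Theta_{n+m}(W/Z)$. By (2.1), the identity (K) is (2.2) for $F=\Pi_a$. By the classical fact above, (2.2) therefore holds for $F=f(u_1)\cdots f(u_N)$ with any $f\in\Theta$.

Expanding in a basis of $\Theta$, one variable at a time, identifies $S_{n+m}(W/Z)$ with the space of symmetric tensors in $\Theta^{\otimes N}$. This space is spanned by the pure powers $f^{\otimes N}$. Indeed, the sum of all permutations of $f_1\otimes\cdots\otimes f_N$ is the coefficient of $t_1\cdots t_N$ in $(\sum_j t_jf_j)^{\otimes N}$. Both sides of (2.2) are linear in $F$, so the result follows. ∎

## 3. A symmetric theta function

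In this section $\#c=2d\ge4$ and $q^{N-1}C=1$. Define
$$P(v)=\prod_{i=1}^N\frac{\prod_{j=1}^{2d}\theta(c_jv_i)}{v_i^{\,d-1}\theta(v_i^2)}\prod_{1\le i<j\le N}\frac{\theta(qv_iv_j)}{\theta(v_iv_j)},$$
$$\Phi(u)=\sum_{\sigma\in\{\pm1\}^N}P(u_1^{\sigma_1},\dots,u_N^{\sigma_N}),\qquad \Psi(u;c)=(u_1\cdots u_N)^{d-2}\,\Phi(u).$$

**Lemma 8.** *The function $\Psi(\,\cdot\,;c)$ lies in $S_{2d-4}(1)$, and $\Psi^*=\Psi$.*

*Proof.* By construction, $\Phi$ is invariant under permutations and inversions of its variables.

Since $\theta(p^2v^2)=p^{-1}v^{-4}\theta(v^2)$, the substitution $v_1\mapsto pv_1$ multiplies $P$ by
$$C^{-1}v_1^{-2d}\cdot p^{1-d}\cdot pv_1^4\cdot q^{1-N}=(pv_1^2)^{2-d}.$$
If $f(v)$ satisfies $f(pv)=(pv^2)^{2-d}f(v)$, then so does $f(1/v)$. Hence
$$\Phi(pu_1,u_2,\dots,u_N)=(pu_1^2)^{2-d}\,\Phi(u).\tag{3.1}$$

We next show that $\Phi$ is holomorphic. It has at most simple poles, along the hypersurfaces
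$$u_i^2=p^k,\qquad u_i/u_j=p^k,\qquad u_iu_j=p^k\qquad(k\in\mathbb Z,\ i\ne j).$$
For generic $\alpha$, consider
$$h(u)=\Phi(u)\prod_i\theta(\alpha u_i,\alpha/u_i)^{2-d}.$$
Along each of these hypersurfaces $h$ has the same order as $\Phi$. By (3.1), $h$ is invariant under $u_i\mapsto pu_i$, as well as under permutations and inversions. It is thus invariant under the reflections
$$u_i\mapsto p^k/u_i,\qquad (u_i,u_j)\mapsto(p^ku_j,\,p^{-k}u_i),\qquad (u_i,u_j)\mapsto(p^k/u_j,\,p^k/u_i).$$
Each reflection fixes the corresponding hypersurface pointwise and changes the sign of a local transversal coordinate. An invariant function cannot have a simple pole there. So $\Phi$ has no polar divisor, and it is holomorphic.

Now (3.1) gives $\Psi(pu_1,u_2,\dots,u_N)=u_1^{4-2d}\Psi(u)$, so $\Psi\in S_{2d-4}(1)$. The identity $\Psi^*=\Psi$ is the invariance of $\Phi$ under inverting all variables. ∎

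**Lemma 9.** *For $\#z=n$ and $|x|=N$,*
$$\Psi(\langle z\rangle_x;c)=q^{-\binom N2}E_x(z)\prod_{i=1}^n\frac{\prod_{j=1}^{2d}(z_ic_j)_{x_i}}{\prod_{j=1}^n(z_iz_j)_{x_i}}\ V_x(z;c).\tag{3.2}$$

*Proof.* We may take $z$ generic, so that no denominator in $\Phi(\langle z\rangle_x)$ vanishes.

*The surviving terms.* Suppose that a sign vector leaves an entry $z_iq^l$ unchanged and inverts the next entry $z_iq^{l+1}$. The corresponding term contains $\theta(1)=0$. So in a nonzero term, the inverted entries of the $i$-th progression are its first $k_i$ entries, for some $0\le k_i\le x_i$.

Let $P_k$ denote this term. It is the value of $P$ at the union, over all $j$, of the two progressions
$$(q^{1-k_j}/z_j,\ \dots,\ 1/z_j)\quad\text{and}\quad(z_jq^{k_j},\ \dots,\ z_jq^{x_j-1}).\tag{3.3}$$
Both have ratio $q$, and either may be empty.

*The term $k=0$.* At $u=\langle z\rangle_x$ we have
$$\prod_i\frac1{\theta(u_i^2)}\prod_{i<j}\frac{\theta(qu_iu_j)}{\theta(u_iu_j)}=\frac{\prod_{i<j}(z_iz_j)_{x_i+x_j}}{\prod_{i,j}(z_iz_j)_{x_i}}.\tag{3.4}$$
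To see this, note that both sides equal $1$ for $x=0$. Increasing $x_i$ by one adjoins the entry $t=z_iq^{x_i}$. By telescoping, this multiplies the left-hand side by
$$\frac1{\theta(t^2)}\prod_{j=1}^n\frac{\theta(tz_jq^{x_j})}{\theta(tz_j)}=\frac{\prod_{j\ne i}\theta(z_iz_jq^{x_i+x_j})}{\prod_j\theta(z_iz_jq^{x_i})},$$
and it multiplies the right-hand side by the same factor.

We also have
$$(u_1\cdots u_N)^{-1}=q^{-\binom N2}\prod_{i<j}q^{x_ix_j}\prod_iz_i^{-x_i}.$$
Together with (3.4), this shows that $(u_1\cdots u_N)^{d-2}P_0$ is the factor in front of $V_x$ in (3.2).

*The term ratios.* It remains to show that $P_k/P_0$ is the summand of (1.1). Let $k_i<x_i$, put $t=z_iq^{k_i}$, and let $e_i$ be the $i$-th unit vector. Passing from $k$ to $k+e_i$ replaces the entry $t$ by $1/t$.

The one-variable factor of $P$ is then multiplied by
$$-C\prod_j\frac{\theta(t/c_j)}{\theta(tc_j)}.$$
For each of the other $N-1$ entries $v$ of (3.3), the two-variable factor is multiplied by
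$$\frac{\theta(qv/t)\,\theta(tv)}{\theta(v/t)\,\theta(qtv)}=q\,\frac{g(qv)}{g(v)},\qquad\text{where}\quad g(v)=\frac{\theta(t/v)}{\theta(tv)}.$$
We use $q^{N-1}C=1$ and telescope along the progressions (3.3), with the entry $t$ omitted. This gives
$$\frac{P_{k+e_i}}{P_k}=-\prod_j\frac{\theta(t/c_j)}{\theta(tc_j)}\cdot\frac{\prod_{j=1}^ng(q/z_j)\,g(z_jq^{x_j})}{g(q/t)\,g(qt)\prod_{j\ne i}g(q^{1-k_j}/z_j)\,g(z_jq^{k_j})}.$$
Since $g(q/t)g(qt)=-q^{-1}\theta(t^2/q)/\theta(qt^2)$, the right-hand side equals
$$q\,\frac{\theta(qt^2)}{\theta(t^2/q)}\prod_{j\ne i}\frac{\theta(tq^{1-k_j}/z_j,\ tz_jq^{k_j})}{\theta(tq^{-k_j}/z_j,\ tz_jq^{k_j-1})}\prod_{j=1}^n\frac{\theta(tq^{-x_j}/z_j,\ tz_j/q)}{\theta(qt/z_j,\ tz_jq^{x_j})}\prod_j\frac{\theta(t/c_j)}{\theta(tc_j)}.$$
This is the ratio of the summands of (1.1) at $k+e_i$ and at $k$. The summand at $k=0$ is $1$, which completes the proof. ∎

For $d=2$, Lemma 8 says that $\Psi$ is constant. Lemma 9 is then the elliptic $C_n$ Jackson summation of [7, Theorem 7.1], and Theorem 2 reduces to (K).

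We need two simple reductions of the series $V$.

**Lemma 10.**

(a) *If every $z_i$ occurs in $c$, then $V_x(z;c)=1$.*

(b) *For any list $a$, we have $V_{(y_0,y)}(w_0\cup w;\ a\cup w_0)=V_y(w;\ a\cup w_0q^{y_0})$.*

*Proof.* We have $(1)_k=0$ for $k>0$. This proves (a), and it forces $k_0=0$ in (b). The remaining factors in (b) that involve $w_0$ are, for each $i\ge1$,
$$\frac{\theta(q^{k_i}w_i/w_0,\ q^{k_i-1}w_iw_0)}{\theta(w_i/w_0,\ w_iw_0/q)}\cdot\frac{(q^{-y_0}w_i/w_0,\ w_iw_0/q,\ w_i/w_0)_{k_i}}{(qw_i/w_0,\ q^{y_0}w_iw_0,\ w_iw_0)_{k_i}}=\frac{(q^{-y_0}w_i/w_0)_{k_i}}{(q^{y_0}w_iw_0)_{k_i}}.$$
Here we used $\theta(uq^k)(u)_k=\theta(u)(qu)_k$ twice. The result is the factor contributed to (1.1) by a parameter $w_0q^{y_0}$. ∎

## 4. Proofs of the transformations

**Proof of Theorem 2.** Put $F=\Pi_b\,\Psi(\,\cdot\,;c)$. By Lemma 8 and the hypotheses,
$$F\in S_{\#b+\#c-4}(B)=S_{n+m}(W/Z),\qquad F^*=\Pi_{b^{-1}}\Psi(\,\cdot\,;c).$$
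By (2.1) and Lemma 9,
$$\begin{aligned}K_x(z;\emptyset;w)\,F(\langle z\rangle_x)&=q^{-\binom N2}\,T_x(z;b\cup c;z\cup w)\,V_x(z;c),\\ K_y(w;\emptyset;z)\,F^*(\langle w\rangle_y)&=q^{-\binom N2}\,T_y(w;b^{-1}\cup c;z\cup w)\,V_y(w;c).\end{aligned}$$
Proposition 7 now gives (1.3). ∎

Next, replace $c$ by $z\cup c$ in Theorem 2. The series $V_x$ on the left becomes $1$, by Lemma 10(a). On both sides, the list $z$ cancels between the numerator and denominator parameters of $T$. We obtain
$$G_N(z;b\cup c;w)=\sum_{|y|=N}T_y(w;b^{-1}\cup c;w)\,V_y(w;z\cup c).\tag{4.1}$$
This holds for $n,m\geq1$ under the conditions
$$\#b+\#c=m+4,\qquad n+\#c\ge4\ \text{even},\qquad BZ=W,\qquad q^{N-1}CZ=1.\tag{4.2}$$

**Proof of Theorem 1.** Apply (4.1) with $w$ replaced by $w_0\cup w$ and $c$ replaced by $c\cup w_0$. The first two conditions in (4.2) hold by the assumptions on the lengths. The last two become
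$$BZ=w_0W,\qquad q^{N-1}Cw_0Z=1.$$
These follow from the definition of $w_0$ and from $q^{N-1}BCZ^2=W$.

No denominator vanishes identically under this specialization. Indeed, for $n\ge2$ none of the monomials $w_0^2$, $w_0z_i$, $w_0c_j$, $w_0w_j^{\pm1}$ is constant on the set $q^{N-1}BCZ^2=W$.

On both sides, $w_0$ cancels between the numerator and denominator parameters of $T$. Thus
$$G_N(z;b\cup c;w)=\sum_{y_0+|y|=N}T_{(y_0,y)}(w_0\cup w;b^{-1}\cup c;w)\,V_{(y_0,y)}(w_0\cup w;\ z\cup c\cup w_0).$$
Lemma 10(b) turns this into (1.2). ∎

**The case $m=0$ is (GR).** Put $\beta=b\cup c^{-1}$ and $Y=CZ$. Then $w_0=q^{1-N}/Y$ and $q^{N-1}\beta_1\beta_2\beta_3\beta_4Y^2=1$. We use
$$(q^{1-N}/u)_N=(-u)^{-N}q^{-\binom N2}(u)_N.$$
The right-hand side of (1.2) becomes
$$\frac{\prod_{j=1}^4(w_0/\beta_j)_N}{w_0^N(q)_N}=\frac{\prod_{j=1}^4(Y\beta_j)_N}{Y^N(q)_N}.$$
For odd $n$, take $b=a$ and $c=\emptyset$. For even $n$, take $b=(a_2,a_3,a_4)$ and $c=(a_1)$. These choices give the two cases of (GR).

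**Proof of Corollary 3.** Replace $z$ by $z\cup w$ in Theorem 1. Since $m+\#c\equiv\#b\pmod 2$, the parity condition says that $n+\#b$ is odd. The balancing condition becomes $q^{N-1}BCZ^2W=1$, so $w_0=q^{1-N}/(CZW)=BZ$. The series $V_y$ in (1.2) equals $1$, by Lemma 10(a). ∎

**Proof of Corollary 4.** This is (4.1) with $m=1$, where the outer sum has the single term $y=N$. ∎

**Proof of Corollary 5.** Replace $b$ by $b\cup wq^r$ in (4.1). The condition $BZ=W$ becomes $q^NBZ=1$. The summand on the right now contains $\prod_i(q^{-r_i})_{y_i}$, which vanishes unless $y_i\le r_i$ for all $i$. Since $|y|=|r|$, only the term $y=r$ remains. It takes the stated form by the identity
$$\frac{\Delta(wq^r)}{\Delta(w)}\prod_{i,j=1}^m\frac{(q^{-r_j}w_i/w_j)_{r_i}}{(qw_i/w_j)_{r_i}}=(-1)^{|r|}q^{-\binom{|r|+1}2},$$
which is [7, equation (3.8)]. ∎

## 5. Proof of Theorem 6

Choose $t_\nu$ with $t_\nu^2=\zeta_\nu$, so that $t_\nu^{n-1}=1$. The list
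$$c^{(\nu)}=(t_\nu z_1,\ \dots,\ t_\nu z_n,\ w/t_\nu)$$
has even length $n+1\ge4$ and product $Zw=q^{1-N}$. So we may define
$$F_\nu(u)=\Psi(t_\nu u_1,\dots,t_\nu u_N;\ c^{(\nu)}).$$
By Lemma 8,
$$F_\nu\in S_{n-3}(t_\nu^{n-3})=S_{n-3}(\zeta_\nu^{-1}),\qquad F_\nu^*(u)=\Psi(u_1/t_\nu,\dots,u_N/t_\nu;\ c^{(\nu)}).$$
Lemmas 9 and 10(a) give
$$F_\nu(\langle z\rangle_x)=q^{-\binom N2}\,t_\nu^{-N}\prod_{i<j}q^{x_ix_j}(\zeta_\nu z_iz_j)_{x_i+x_j}\prod_{i=1}^n\frac{(wz_i)_{x_i}}{z_i^{x_i}},$$
$$F_\nu^*(\langle w\rangle_N)=q^{-\binom N2}\,(t_\nu/w)^N\prod_{i=1}^n(wz_i)_N.$$

The hypotheses say that $\#b+s(n-3)=n+1$ and $B/(\zeta_1\cdots\zeta_s)=w/Z$. Hence
$$F=\Pi_bF_1\cdots F_s\in S_{n+1}(w/Z).$$
Proposition 7 with $m=1$, together with (2.1), now reads
$$\sum_{|x|=N}K_x(z;b;w)\prod_{\nu=1}^sF_\nu(\langle z\rangle_x)=\frac{\prod_j(w/b_j)_N}{(q)_N\prod_{i=1}^n(wz_i)_N}\prod_{\nu=1}^sF_\nu^*(\langle w\rangle_N).$$
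Inserting the values above and multiplying by $q^{s\binom N2}(t_1\cdots t_s)^N$ proves the theorem. ∎
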